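\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.12in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\D}{\mathbb D}
\newcommand{\cS}{\mathcal S}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks[2]

\title[The sharp radius in Szeg\H{o}'s problem]{The sharp radius in Szeg\H{o}'s problem on sections of univalent functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Szeg\H{o}'s problem asks for the largest $r_n$ such that the $n$th partial
sum of every normalized univalent function in the unit disk is univalent
in $|z|<r_n$. We solve it for every even $n\geq12$: the number $r_n$ is
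the root $\rho_n\in(0,1)$ of
$r^n((n+1)^2+(2n^2+2n-1)r+n^2r^2)=1-r$, and only the rotations of the
Koebe function are extremal. For odd $n\geq13$ we prove
$\rho_n<r_n<\rho_n+14n^{-3}$. The constant $4$ in Jenkins' bound of 1951
is replaced by the optimal constant $3$: one has
$r_n\geq1-3n^{-1}\log n$ for all $n\geq5$. The proof combines an
extension of de Branges' theorem to an arbitrary point of the disk, a
Schwarz lemma in a complex weight attached to the Loewner flow, and a
univalence criterion along hyperbolic geodesics. We also show that the
multiplier conjecture of Gruenberg, R{\o}nning and Ruscheweyh, which
grew out of Szeg\H{o}'s theorem, is false.
\end{abstract}
\maketitle

\section{Introduction and main result}

Let $\cS$ be the class of univalent functions
$f(z)=z+\sum_{k\geq2}a_kz^k$ in $\D=\{|z|<1\}$, and put
\[
 s_nf(z)=\sum_{k=1}^na_kz^k,\qquad R_nf=f-s_nf,\qquad
 K(z)=\frac z{(1-z)^2}.
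\]
For $n\geq2$ let $r_n$ be the largest number such that $s_nf$ is
univalent in $|z|<r_n$ for every $f\in\cS$. Define
\begin{equation}\label{eq:M}
 M_n(r)=r^n\,\frac{(n+1)^2+(2n^2+2n-1)r+n^2r^2}{1-r},
 \qquad M_n(\rho_n)=1.
\end{equation}
The function $M_n$ increases from $0$ to $\infty$ on $[0,1)$, so
$\rho_n$ is well defined. Summing the series gives
\begin{equation}\label{eq:koebe}
 (R_nK)'(-r)=(-1)^nM_n(r)K'(-r).
\end{equation}

In 1928 Szeg\H{o} \cite{Sz} proved that $r_n\geq1/4=r_2=\rho_2$.
Levin obtained $r_n\geq1-6n^{-1}\log n$ for $n\geq17$; see the survey
\cite{Rav}. Jenkins \cite{Je} improved this to
\[
 r_n\geq1-\frac{4\log n-\log(4\log n)}n\qquad(n\geq8).
\]
The determination of $r_n$ is listed as open in \cite[\S8.2]{Du} and
in \cite{PKS}, where Jenkins' bound is recorded as the best known.
Bshouty and Hengartner \cite{BH} showed that the Koebe function is not
in general extremal.

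Much more is known in the subclasses of $\cS$ that admit a convolution
theory. Ruscheweyh \cite{Ru} found the exact radius for convex functions
in even degrees. By the work of Robertson \cite{Ro} and of Ruscheweyh
and Sheil-Small \cite{RS}, the radius $1-3n^{-1}\log n$ is admissible
for close-to-convex functions. Recently Ma \cite{Ma} proved the
Koumandos--Ruscheweyh conjecture and deduced the optimal sectors for
sections of starlike functions of a given order. In these results a
convolution theorem transfers an inequality from one explicit kernel to
the whole subclass. Here we work in the full class $\cS$, where that
transfer is not available.

\begin{theorem}\label{thm:main}
Let $n\geq12$ and $f\in\cS$. Then $s_nf$ is univalent in $|z|<\rho_n$,
and it is univalent in a larger disk if $f$ is not a rotation of $K$.
Moreover,
\[
 r_n=\rho_n\quad(n\text{ even}),\qquad
 \rho_n<r_n<\rho_n+\frac{14}{n^3}\quad(n\text{ odd}).
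\]
For every $n\geq2$ one has $r_n>(1-2n^{-2})\rho_n$.
\end{theorem}

We do not obtain the exact value of $r_n$ for odd $n$. In the four
remaining even degrees $n=4,6,8,10$ we obtain only
$(1-2n^{-2})\rho_n<r_n\leq\rho_n$.

\subsection{Consequences and related results}

\begin{corollary}[The optimal rate]\label{cor:rate}
For every $n\geq5$ and $f\in\cS$, the section $s_nf$ is univalent in
$|z|<1-3n^{-1}\log n$. As $n\to\infty$,
\[
 r_n=1-\frac{3\log n-\log\log n+\log(4/3)+o(1)}n .
\]
\end{corollary}

Behind Theorem~\ref{thm:main} are two sharp bounds for the Taylor
remainder of a univalent function.

\begin{theorem}[Sharp remainder bounds]\label{thm:rem}
Let $f\in\cS$, $0<|z|=r<1$ and $T=(1-r)/(1+r)$. For every $n\geq1$,
\begin{equation}\label{eq:rem0}
 |R_nf(z)|\leq r^{n+1}(n+1+nr)\sqrt{\frac{|f'(z)|}{1-r^2}}.
\end{equation}
If $n\geq12$ and $(n+T)T\geq27/8$, then
\begin{equation}\label{eq:rem1}
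 |(R_nf)'(z)|\leq M_n(r)|f'(z)|.
\end{equation}
Both bounds are attained by $f=K$, $z=-r$. Up to rotation, this is the
only case of equality in \eqref{eq:rem1}.
\end{theorem}

As $r\to0$, each of these bounds becomes de Branges' inequality
$|a_{n+1}|\leq n+1$ \cite{dB}.

Gruenberg, R{\o}nning and Ruscheweyh \cite{GRR} proposed a multiplier
conjecture for $\cS$ that extends classical results on sections and
contains the Bieberbach conjecture. In Section~\ref{sec:mult}, which is
independent of the other sections, we show that it is false.

\subsection{Structure of the proof}

Section~\ref{sec:red} reduces the univalence of $s_nf$ to the one-point
inequality $|(R_nf)'|\leq|f'|$. Section~\ref{sec:dB} proves a sharp
bound for the coefficients of
$(f(\zeta)-f(z))/((\zeta-z)(1-\bar z\zeta))$, the kernel that occurs in
FitzGerald's inequalities \cite{Fi}. The method there is that of
de Branges \cite{dB}, in the form due to FitzGerald and Pommerenke
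\cite{FP} and with the weights of Weinstein \cite{We}. The additional
ingredient is a complex, time-dependent factor in the Loewner integral.

This coefficient bound gives \eqref{eq:rem1} up to a factor $1+2/n$.
Removing the factor requires control of functions close to $K$. We
measure closeness by the defect $\eps=\log(|zf'(z)/f(z)|/T)\geq0$ and
argue in two ranges:
\[
\begin{array}{c|c|c}
\text{defect}&\text{method}&\text{result}\\ \hline
\eps\geq1/3&\text{termwise estimate of the tail}
 &\text{Proposition~\ref{prop:large}}\\
\eps\leq1/3&\text{Schwarz lemma in the complex factor}
 &\text{Proposition~\ref{prop:small}}
\end{array}
\]
Section~\ref{sec:flow} supplies the estimates in terms of $\eps$.
Other quantitative forms of de Branges' theorem appear in \cite{AB,Za};
we do not use them. The few numerical inequalities below can be checked
by hand.

\section{Reduction to the derivative and the critical root}
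\label{sec:red}

For $f\in\cS$ and $0<|z|=r<1$ we write
\begin{equation}\label{eq:notation}
 T=\frac{1-r}{1+r}=e^{-d},\qquad q=\frac{zf'(z)}{f(z)},\qquad
 |q|=Te^\eps,\qquad f[\zeta,z]=\frac{f(\zeta)-f(z)}{\zeta-z}.
\end{equation}
Thus $d$ is the distance from $0$ to $z$ in the hyperbolic metric
$2|\mathrm d\zeta|/(1-|\zeta|^2)$. By \cite[Theorem~2.7]{Du},
$\eps\geq0$, with equality only for $(f,z)=(K,-r)$ and its rotations.
Formula \eqref{eq:M} can be rewritten as
\begin{equation}\label{eq:B}
 M_n(r)=\frac{r^nB}T,\qquad
 B=(n+1)(n+T)+rn(n+1+T)>n(n+1)(1+r).
\end{equation}

\subsection{A univalence criterion}

\begin{lemma}\label{lem:criterion}
Let $f\in\cS$, $0<r<1$ and $n\geq2d\sinh d$. Let $R$ be analytic in
$\D$, with $R(\zeta)=O(\zeta^{n+1})$ at $0$ and $|R'|\leq|f'|$ on
$|\zeta|=r$. Then
\begin{equation}\label{eq:twopoint}
 |R(z)-R(w)|<|f(z)-f(w)|\qquad(|z|=|w|=r,\ z\ne w),
\end{equation}
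and $f-R$ is univalent in $|\zeta|<r$.
\end{lemma}
\begin{proof}
First let $g\in\cS$ and $h(v)=\sqrt{v/g(v)}=1+\sum_{k\geq1}h_kv^k$.
The area theorem for $g(\zeta^{-2})^{-1/2}$ gives
$\sum(2k-1)|h_k|^2\leq1$. For $0<v<1$, the Cauchy--Schwarz inequality
therefore yields
\begin{equation}\label{eq:area}
 \left|\frac1{2g(v)}\right|-\Re\frac1{2g(v)}
 =\frac{(\Im h(v))^2}v
 \leq\frac1v\sum_{k\geq1}\frac{v^{2k}}{2k-1}=\artanh v.
\end{equation}

Let $\gamma$ be the unit-speed hyperbolic geodesic with $\gamma(S)=z$
and $\gamma(-S)=w$, where $0<S\leq d$. For $0<s\leq S$ put
\[
 G=f\circ\gamma,\qquad \Delta(s)=|G(s)-G(-s)|,\qquad
 A_\pm=\frac{G'(\pm s)}{G(s)-G(-s)}.
\]
Choose the automorphism $\psi$ of $\D$ with
$\psi(\tanh(t/2))=\gamma(s-t)$, and let $g\in\cS$ be the normalization
of $f\circ\psi$. Since $(f\circ\psi)'(0)=-2G'(s)$, we have
$A_+=1/(2g(\tanh s))$. The number $A_-$ has the same form, so
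\eqref{eq:area} gives
\begin{equation}\label{eq:Delta}
 \frac{\Delta'}\Delta=\Re(A_++A_-)\geq|A_+|+|A_-|-2s.
\end{equation}

Let $\delta(s)$ be the distance from $0$ to $\gamma(s)$. As $|z|=|w|$,
the point of $\gamma$ nearest to $0$ is $\gamma(0)$. Hence
$\cosh\delta(s)=\cosh\delta(0)\cosh s$, and $\delta\leq d$ on $[-S,S]$.
The function $p(s)=|\gamma(s)/r|^n=r^{-n}\tanh^n(\delta(s)/2)$ is even,
and for $0<s<S$,
\[
 \frac{p'}p=\frac{n\cosh\delta}{\sinh^2\delta}\tanh s
 \geq\frac{n\cosh d}{\sinh^2d}\tanh s\geq2d\coth d\,\tanh s>2s.
\]
Together with \eqref{eq:Delta}, this gives
$(p\Delta)'>p(s)(|G'(s)|+|G'(-s)|)$. By Schwarz's lemma,
$|R'(\zeta)|\leq|\zeta/r|^n|f'(\zeta)|$ for $|\zeta|\leq r$.
Integrating over $(0,S)$, we obtain
\[
 |f(z)-f(w)|=p(S)\Delta(S)>\int_{-S}^Sp\,|G'|\dd s\geq|R(z)-R(w)|.
\]

Finally, $Q(z,w)=R[z,w]/f[z,w]$ is analytic in $\D^2$, vanishes at
$(0,0)$, and has modulus at most $1$ on the torus $|z|=|w|=r$. By the
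maximum principle $|Q|<1$ for $|z|,|w|<r$. Thus $(f-R)[z,w]\ne0$ there.
\end{proof}

\subsection{Bounds for the root}

\begin{lemma}\label{lem:root}
Let $n\geq2$ and $0<r\leq\rho_n$. Then $(n+1)T>1$ and $n>2d\sinh d$.
If $n\geq12$, then also $(n+T)T>27/8$.
\end{lemma}
\begin{proof}
By monotonicity it suffices to prove the assertions at $r=\rho_n$.
The value $T=1/(n+1)$ corresponds to $r=n/(n+2)$, where \eqref{eq:B}
gives $M_n(r)>e^{-2}n(n+1)^2>1$. Hence $(n+1)T>1$ at $r=\rho_n$.
There we also have $B>n+1>1/T$, so
\[
 \frac n{\sinh d}=n\sinh\Bigl(\log\frac1r\Bigr)
 >n\log\frac1r=\log\frac BT>2d.
\]

For $n=12$ take $r=0.568$, so that $T=27/98$ and $(12+T)T>3.38$. Since
$M_{12}(r)>0.00112\cdot392/0.432>1$, we have $\rho_{12}<r$.
For $n\geq13$ take $T=c/n$ with $c=27/8$. Then \eqref{eq:B} gives
\[
 M_n(r)>\exp\bigl(-2n\artanh(c/n)\bigr)\,\frac{2n^3(n+1)}{c(n+c)}.
\]
Both factors increase with $n$. At $n=13$ they exceed $0.00099$ and
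$1113$, respectively. Again $\rho_n<r$, which proves the last assertion.
\end{proof}

\section{A coefficient bound valid at every point of the disk}
\label{sec:dB}

\subsection{Loewner integrals}

For a continuous function $\kappa:[0,\infty)\to\partial\D$, let
$\varphi_t$ solve
\begin{equation}\label{eq:loewner}
 \partial_t\varphi_t=-\varphi_t\,
 \frac{1+\kappa(t)\varphi_t}{1-\kappa(t)\varphi_t},
 \qquad\varphi_0(\zeta)=\zeta.
\end{equation}
By Loewner's theorem \cite[Chapter~3]{Du}, $e^t\varphi_t\in\cS$, the
limit $f=\lim_{t\to\infty}e^t\varphi_t$ exists, and the functions so
obtained are dense in $\cS$. The inequalities that we prove for
$f\in\cS$ in Sections~\ref{sec:dB} and~\ref{sec:ranges} are preserved
under locally uniform limits. We may therefore assume that $f$ has this
form. Put
\[
 u_\zeta(t)=\frac{\kappa(t)\varphi_t(\zeta)}{1-\kappa(t)\varphi_t(\zeta)}.
\]
This function is analytic in $\zeta$ and is $O(e^{-t})$ locally
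uniformly in $\D$. Equation \eqref{eq:loewner} gives the classical
identities
\begin{gather*}
 \partial_t\log\varphi_t(\zeta)=-1-2u_\zeta,\qquad
 \partial_t\log\varphi_t[\zeta,z]=-1-2(u_\zeta+u_z+u_\zeta u_z),\\
 \partial_t\log\bigl(1-\varphi_t(\zeta)\overline{\varphi_t(z)}\bigr)
 =2u_\zeta\overline{u_z}.
\end{gather*}
From now on, integrals in $t$ without limits are over $(0,\infty)$.
We obtain
\begin{equation}\label{eq:integrals}
\begin{gathered}
 \log\frac{f(z)}z=-2\int u_z\dd t,\qquad
 \log(1-\zeta\bar z)=-2\int u_\zeta\overline{u_z}\dd t,\\
 \log f[\zeta,z]=-2\int(u_\zeta+u_z+u_\zeta u_z)\dd t.
\end{gathered}
\end{equation}
For fixed $z$ define
\begin{equation}\label{eq:Phi}
 \Phi(\zeta)=\frac z{f(z)}\,\frac{f[\zeta,z]}{1-\bar z\zeta}
 =\sum_{m\geq0}\Phi_m\zeta^m,\qquad
 E=\log\frac{r^2|f'(z)|}{(1-r^2)|f(z)|^2}.
\end{equation}
With $y(t)=2\Im u_z(t)$, formulas \eqref{eq:integrals} become
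\begin{equation}\label{eq:PhiE}
 \log\Phi(\zeta)=-2\int(1+\ii y)u_\zeta\dd t,\qquad
 E=2\int(|u_z|^2-\Re u_z^2)\dd t=\int y^2\dd t.
\end{equation}
For $(f,z)=(K,-r)$ one has $\Phi_m=m+1$, $E=0$ and $q=T$.

\subsection{The weighted inequality}

Fix $m\geq1$, let $U_m$ be the Chebyshev polynomial of the second kind,
and define
\[
 U_m(1-e^{-t}+e^{-t}\cos\theta)
 =\Lambda_0(t)+2\sum_{k=1}^m\Lambda_k(t)\cos k\theta,
 \qquad \omega_m=\frac2{m+1}\sum_{k=1}^m\Lambda_k.
\]
Put $\Lambda_{m+1}=0$. For $k\geq1$ we have $\Lambda_k=O(e^{-t})$, and
we set $\tau_k(t)=k\int_t^\infty\Lambda_k(s)\dd s$. The following facts
are known \cite{We,KS}; we include the short proof.

\begin{lemma}\label{lem:weights}
All $\Lambda_k$ are nonnegative, and $0\leq\omega_m\leq1$. For
$1\leq k\leq m$,
\begin{equation}\label{eq:tau}
 \tau_k-\tau_{k+1}=\Lambda_k+\Lambda_{k+1},\qquad\tau_k(0)=m+1-k.
\end{equation}
\end{lemma}
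\begin{proof}
We have $U_m=\sum_jP_jP_{m-j}$, where the $P_j$ are the Legendre
polynomials. Their addition theorem,
\[
 P_j(\cos^2\phi+\sin^2\phi\cos\theta)=P_j(\cos\phi)^2
 +2\sum_{k=1}^j\frac{(j-k)!}{(j+k)!}P_j^k(\cos\phi)^2\cos k\theta,
\]
shows that $\Lambda_k\geq0$ for $0\leq k\leq m$. Taking $\theta=0$ gives
$\omega_m=1-\Lambda_0/(m+1)\leq1$.

Every function $V$ of $e^{-t}(1-\cos\theta)$ satisfies
$\sin(\theta/2)V_\theta+\cos(\theta/2)V_t=0$. Comparing coefficients of
$e^{\ii(k+1/2)\theta}$ gives
$k\Lambda_k-(k+1)\Lambda_{k+1}=-\Lambda_k'-\Lambda_{k+1}'$.
Integration over $(t,\infty)$ proves the first identity in
\eqref{eq:tau}. The second follows from it, because
$U_m(\cos\theta)=\sum_{j=0}^me^{\ii(m-2j)\theta}$ gives
$\Lambda_k(0)+\Lambda_{k+1}(0)=1$.
\end{proof}

\begin{proposition}\label{prop:weighted}
Let $\beta:[0,\infty)\to\mathbb C$ be bounded and continuous. Let
$F_m(\beta)$ be the coefficient of $\zeta^m$ in
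$\exp(-2\int\beta u_\zeta\dd t)$. Then
\begin{equation}\label{eq:weighted}
 |F_m(\beta)|\leq(m+1)
 \exp\left(\frac12\int(|\beta|^2-1)\,\omega_m\dd t\right).
\end{equation}
\end{proposition}
\begin{proof}
Let $\varphi_{t,s}$, $s\geq t$, be the solution of the differential
equation in \eqref{eq:loewner} that equals $\zeta$ at time $t$. Put
\[
 L_t(\zeta)=-2\int_t^\infty\beta(s)
 \frac{\kappa(s)\varphi_{t,s}(\zeta)}{1-\kappa(s)\varphi_{t,s}(\zeta)}
 \dd s=\sum_{k\geq1}c_k(t)\zeta^k.
\]
For $|\zeta|\leq1/2$, Schwarz's lemma and the growth theorem give
$|\varphi_{t,s}(\zeta)|\leq\min\{1/2,2e^{t-s}\}$. Hence each $c_k$ is
bounded. The identity
$L_t(\varphi_t(\zeta))=-2\int_t^\infty\beta u_\zeta\dd s$ shows that
each $c_k$ is continuously differentiable and that
\[
 \partial_tL_t=\frac{1+\kappa\zeta}{1-\kappa\zeta}\,
 \zeta\partial_\zeta L_t+\frac{2\beta\kappa\zeta}{1-\kappa\zeta}.
\]
Set $C_k=\beta+\sum_{j=1}^kjc_j\kappa^{-j}$, so that $C_0=\beta$.
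Comparing coefficients, we find
\[
 kc_k=\kappa^k(C_k-C_{k-1}),\qquad c_k'=\kappa^k(C_k+C_{k-1}),\qquad
 (k|c_k|^2)'=2(|C_k|^2-|C_{k-1}|^2).
\]
Let $\Omega=\sum_{k=1}^m\tau_k(k|c_k|^2-4/k)$. Summation by parts,
\eqref{eq:tau} and the parallelogram law give
\begin{align*}
 \Omega'&=2\sum_{k=1}^m(\Lambda_k+\Lambda_{k+1})(|C_k|^2-|\beta|^2)
   -\sum_{k=1}^m\Lambda_k(|C_k-C_{k-1}|^2-4)\\
 &=\sum_{k=1}^m\Lambda_k\bigl(|C_k+C_{k-1}|^2+4-4|\beta|^2\bigr)
 \geq-2(m+1)(|\beta|^2-1)\omega_m.
\end{align*}
Since $\Omega(t)\to0$ as $t\to\infty$, it follows that
$\Omega(0)\leq2(m+1)\int(|\beta|^2-1)\omega_m\dd t$.

The second Lebedev--Milin inequality \cite[\S5.1]{Du} states that if
$\exp(\sum_{k\geq1}\alpha_k\zeta^k)=\sum_{k\geq0}\psi_k\zeta^k$, then
\[
 \sum_{k=0}^m|\psi_k|^2\leq(m+1)\exp\left(\frac1{m+1}
 \sum_{k=1}^m(m+1-k)\Bigl(k|\alpha_k|^2-\frac1k\Bigr)\right).
\]
For $\alpha_k=c_k(0)/2$ the exponent equals $\Omega(0)/(4(m+1))$. Also
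$F_m(\beta)=\sum_{k=0}^m\psi_k\psi_{m-k}$ has modulus at most
$\sum_{k=0}^m|\psi_k|^2$. This proves \eqref{eq:weighted}.
\end{proof}

The case $\beta=1$ is de Branges' theorem. Taking $\beta=1+\ii y$ and
using \eqref{eq:PhiE}, we obtain the following extension.

\begin{corollary}\label{cor:Phi}
For all $f\in\cS$, $0<|z|<1$ and $m\geq0$, one has
$|\Phi_m|\leq(m+1)e^{E/2}$.
\end{corollary}

\section{Estimates in terms of the distortion defect}\label{sec:flow}

Let $D=r\,\partial/\partial r$ denote radial differentiation in $z$,
and put
\[
 x(t)=Dy(t)=2\Im\bigl(z\,\partial_zu_z(t)\bigr).
\]

\begin{lemma}\label{lem:flow}
With the notation \eqref{eq:notation},
\begin{equation}\label{eq:flow}
 E\leq(1-T^2)\eps,\qquad
 \int|x|\dd t\leq2e^\eps\sqrt\eps,\qquad
 \int x^2\dd t\leq\frac{17}{16}\,\frac{1-T^2}{T^2}\,\eps.
\end{equation}
\end{lemma}
\begin{proof}
Put $w=\kappa(t)\varphi_t(z)$, $\varrho=|w|$ and
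$s=\log((1+\varrho)/(1-\varrho))$. By \eqref{eq:loewner}, $s$ decreases
from $d$ to $0$ with speed $v=-\mathrm ds/\mathrm dt=2\varrho/|1-w|^2$.
We use $s\in(0,d]$ as the variable, and define a continuous angle
$\chi(s)$ by
\[
 2u_z(1+u_z)=\frac{2w}{(1-w)^2}=ve^{\ii\chi},\qquad\text{that is,}\qquad
 e^{\ii\chi}=\frac{w-2\varrho^2+\varrho^2\bar w}{\varrho|1-w|^2}.
\]
The imaginary and real parts of the last formula give
\begin{equation}\label{eq:yv}
 y=\sinh s\,\sin\chi,\qquad v=\sinh^2s\,(\coth s+\cos\chi).
\end{equation}
Let $J=z\varphi_t'(z)/\varphi_t(z)$. Then
$-\partial_tJ=2z\,\partial_zu_z=ve^{\ii\chi}J$, and $J=1$ at $t=0$.
Therefore
\begin{equation}\label{eq:J}
 J(s)=\exp\Bigl(-\int_s^de^{\ii\chi}\Bigr),\qquad
 x=v|J|\sin(\chi-\Theta),\qquad\Theta(s)=\int_s^d\sin\chi.
\end{equation}
Since $J(0+)=q$, we have
\begin{equation}\label{eq:eps}
 \eps=\int_0^d(1-\cos\chi)\dd s.
\end{equation}

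By \eqref{eq:PhiE} and \eqref{eq:yv},
\[
 E=\int_0^d(1-\cos\chi)\frac{1+\cos\chi}{\coth s+\cos\chi}\dd s
 \leq\frac{2\eps}{\coth d+1}=(1-T^2)\eps.
\]
This is the first bound. For the second, \eqref{eq:J} and
\eqref{eq:eps} give $|J|\leq e^{\eps+s-d}$. Fubini's theorem and the
Cauchy--Schwarz inequality then yield
\[
 \int|x|\dd t\leq e^\eps\int_0^de^{s-d}(|\sin\chi|+|\Theta|)\dd s
 \leq2e^\eps\int_0^de^{s-d}|\sin\chi|\dd s\leq2e^\eps\sqrt\eps,
\]
because $\int_0^de^{2(s-d)}\dd s\leq1/2$ and
$\int_0^d\sin^2\chi\dd s\leq2\eps$.

For the third bound put $W=|J|^2\sinh^2s$. Then $W(0+)=0$ and
$W'=2(\coth s+\cos\chi)W=2v|J|^2>0$. Define
\[
 Y(s)=\frac12\int_0^s
 \sin^2\bigl(\chi(\sigma)-\Theta(\sigma)+\Theta(s)\bigr)W'(\sigma)\dd\sigma,
 \qquad V=(1+\coth s)W.
\]
By \eqref{eq:J}, $Y(d)=\int x^2\dd t$. We have $V\geq2W$, $V\geq W'/2$
and
\[
 \frac{V'}V=1+\coth s+2\cos\chi\geq2(1+\cos\chi).
\]
As $\Theta'=-\sin\chi$, differentiation and the Cauchy--Schwarz
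inequality give
\[
 Y'\leq\tfrac12W'\sin^2\chi+|\sin\chi|\sqrt{2YW}
 \leq V\sin^2\chi+|\sin\chi|\sqrt{YV}.
\]
Thus $Z=Y/V$ satisfies
\begin{align*}
 Z'&\leq\sin^2\chi+\sqrt{(1-\cos\chi)(1+\cos\chi)Z}-2(1+\cos\chi)Z\\
 &\leq\sin^2\chi+\tfrac18(1-\cos\chi)\leq\tfrac{17}8(1-\cos\chi).
\end{align*}
Also $Z(0+)=0$, since $Y\leq W/2$. Hence $Z(d)\leq17\eps/8$. Finally,
$V(d)=e^d\sinh d=(1-T^2)/(2T^2)$, and the third bound follows.
\end{proof}

\section{The two ranges of the defect}\label{sec:ranges}

The coefficient of $\zeta^m$ in $f[\zeta,z]$ is $z^{-m-1}R_mf(z)$.
By \eqref{eq:Phi},
\begin{equation}\label{eq:RPhi}
 R_mf(z)=z^mf(z)\,(\Phi_m-\bar z\Phi_{m-1})\qquad(m\geq1).
\end{equation}
We derive two expressions for $(R_nf)'$ from this identity, one by
summing it and one by differentiating it.

\subsection{A bound for all degrees}

\begin{proposition}\label{prop:large}
If $f\in\cS$, $n\geq2$ and $(n+1)T\geq1$, then
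\[
 \left|\frac{(R_nf)'(z)}{f'(z)}\right|
 \leq\Bigl(1+\frac2n\Bigr)M_n(r)e^{-\eps/2}.
\]
\end{proposition}
\begin{proof}
Comparing coefficients gives $z(R_nf)'=(n+1)R_nf+\sum_{m>n}R_mf$.
Inserting \eqref{eq:RPhi}, we obtain
\begin{equation}\label{eq:tail}
 \frac{(R_nf)'(z)}{f'(z)}=\frac{z^n}q\Bigl\{(n+1-r^2)\Phi_n
 -(n+1)\bar z\Phi_{n-1}+(1-r^2)\sum_{j\geq1}z^j\Phi_{n+j}\Bigr\}.
\end{equation}
For $(f,z)=(K,-r)$ the expression in braces equals $B$, by
\eqref{eq:koebe} and \eqref{eq:B}. Its only negative terms in that case
are those with odd $j$. In general, Corollary~\ref{cor:Phi} therefore
bounds its modulus by $e^{E/2}(B+B_1)$, where
\[
 B_1=2(1-r^2)\sum_{j\text{ odd}}(n+1+j)r^j
 =2r\Bigl(n+1+\frac{1+r^2}{1-r^2}\Bigr).
\]
Since $(1+r^2)/(1-r^2)\leq1/T\leq n+1$, we have
$B_1\leq4r(n+1)\leq2B/n$. It remains to use $|q|=Te^\eps$ and
$E\leq\eps$.
\end{proof}

\subsection{Functions with small defect}

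The loss in Proposition~\ref{prop:large} comes from the alternating
series in \eqref{eq:tail}. We now replace that series by a derivative
of $F_m(\beta)$ with respect to $\beta$. Inequality \eqref{eq:weighted}
controls this derivative, because it holds for complex $\beta$.

\begin{lemma}\label{lem:entire}
Let $H$ be entire, with $|H(\lambda)|\leq e^{c|\lambda|^2/2}$ for some
$c\geq0$. Then, for every $A>0$,
\[
 A|H(0)|+|H'(0)|\leq Ae^{2c/A^2}.
\]
\end{lemma}
\begin{proof}
The function $h(\lambda)=e^{-2c/A^2}H(2\lambda/A)$ is bounded by $1$ in
$\D$. The Schwarz--Pick lemma gives
$|h(0)|+\frac12|h'(0)|\leq|h(0)|+\frac12(1-|h(0)|^2)\leq1$.
\end{proof}

\begin{proposition}\label{prop:small}
If $f\in\cS$, $n\geq12$ and $(n+T)T\geq27/8$, then
\begin{equation}\label{eq:stable}
 \left|\frac{(R_nf)'(z)}{f'(z)}\right|\leq M_n(r)e^{-\eps/200}.
\end{equation}
\end{proposition}
\begin{proof}
For $\eps\geq1/3$ this follows from Proposition~\ref{prop:large},
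because $\log(7/6)<0.16<(1/2-1/200)/3$. Assume that $\eps\leq1/3$.
Applying $D$ to \eqref{eq:RPhi} gives
\begin{equation}\label{eq:derivative}
 \frac{(R_nf)'(z)}{f'(z)}=\frac{z^n}q\Bigl\{
 \bigl((n+q)\Phi_n+D\Phi_n\bigr)
 -\bar z\bigl((n+1+q)\Phi_{n-1}+D\Phi_{n-1}\bigr)\Bigr\}.
\end{equation}
In view of \eqref{eq:B} and $|q|=Te^\eps$, it suffices to prove
\begin{equation}\label{eq:goal}
 |(k+q)\Phi_m+D\Phi_m|\leq(m+1)(k+T)e^{0.995\eps}
\end{equation}
for $(m,k)=(n,n)$ and $(m,k)=(n-1,n+1)$.

For $\lambda\in\mathbb C$ put $\beta_\lambda=1+\ii(y+\lambda x)$ and
$F(\lambda)=F_m(\beta_\lambda)$. Then $F$ is a polynomial. By
\eqref{eq:PhiE} and $x=Dy$, we have $F(0)=\Phi_m$ and $F'(0)=D\Phi_m$.
Set
\[
 I_1=\int x\,\omega_m\dd t,\qquad I_2=\int xy\,\omega_m\dd t,\qquad
 I_3=\int x^2\omega_m\dd t.
\]
Since
$|\beta_\lambda|^2-1=y^2+2xy\Re\lambda-2x\Im\lambda+x^2|\lambda|^2$,
Proposition~\ref{prop:weighted} shows that
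\[
 F(\lambda)=(m+1)e^{E/2}e^{(I_2+\ii I_1)\lambda}H(\lambda),
 \qquad|H(\lambda)|\leq e^{I_3|\lambda|^2/2},
\]
with $H$ entire. Consequently
\[
 (k+q)\Phi_m+D\Phi_m
 =(m+1)e^{E/2}\bigl\{(k+q+I_2+\ii I_1)H(0)+H'(0)\bigr\}.
\]
The factor in front of $H(0)$ has modulus at most
\[
 A=k+|I_2|+\frac{I_1^2}{2n}+Te^\eps.
\]
Put $N=n+T$, so that $A\geq k+T\geq N$. Lemma~\ref{lem:entire} and the
inequality $1+a\leq e^a$ bound the left side of \eqref{eq:goal} by
$(m+1)(k+T)e^{\eta_1+\eta_2}$, where
\[
 \eta_1=\frac E2+\frac{|I_2|}N+\frac{2I_3}{N^2},\qquad
 \eta_2=\frac{I_1^2}{2nN}+\frac{T(e^\eps-1)}N.
\]

Let $\nu=1/(NT)\leq8/27$. We have $0\leq\omega_m\leq1$ and
$I_2^2\leq EI_3$, so Lemma~\ref{lem:flow} gives
\begin{align*}
 \eta_1&\leq\Bigl(\frac12+\frac{\sqrt{17}}4\nu+\frac{17}8\nu^2\Bigr)
 (1-T^2)\eps\\
 &\leq\Bigl(\frac12+\frac{2\sqrt{17}}{27}+\frac{136}{729}\Bigr)
 (1-T^2)\eps\leq0.995\,(1-T^2)\eps.
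\end{align*}
For $\eps\leq1/3$ we have $e^{2\eps}\leq2$ and $e^\eps-1\leq1.2\eps$.
Also $N/n\leq13/12$ and $\nu<0.3$. The same lemma therefore gives
\[
 \eta_2\leq\Bigl(2e^{2\eps}\frac Nn\nu^2+1.2\nu\Bigr)T^2\eps
 \leq(0.39+0.36)T^2\eps.
\]
Thus $\eta_1+\eta_2\leq0.995\eps$, which proves \eqref{eq:goal}.
\end{proof}

\section{Completion, sharpness and the odd degrees}

\begin{proof}[Proof of Theorem~\ref{thm:rem}]
By \eqref{eq:RPhi} and Corollary~\ref{cor:Phi},
$|R_nf(z)|\leq r^n(n+1+nr)|f(z)|e^{E/2}$. By the definition of $E$ this
is \eqref{eq:rem0}, and equality holds for $(K,-r)$. Inequality
\eqref{eq:rem1} follows from \eqref{eq:stable}. Equality there forces
$\eps=0$, so $(f,z)$ is a rotation of $(K,-r)$. In that case equality
holds by \eqref{eq:koebe}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n\geq12$. By Lemma~\ref{lem:root} and \eqref{eq:rem1},
$|(R_nf)'|\leq|f'|$ on $|z|=\rho_n$. Lemma~\ref{lem:criterion} shows
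that $s_nf$ is univalent in $|z|<\rho_n$. If $f$ is not a rotation of
$K$, the inequality on the circle is strict. It then persists on a
slightly larger circle, as does the condition $n>2d\sinh d$. Hence
$s_nf$ is univalent in a larger disk.

For every even $n$, \eqref{eq:koebe} gives $(s_nK)'(-\rho_n)=0$, and so
$r_n\leq\rho_n$. This proves $r_n=\rho_n$ for even $n\geq12$.

Let $n\geq13$ be odd, and suppose that $r_n=\rho_n$. Since $\cS$ is
compact, there are $f\in\cS$ and $z,w$ with $|z|,|w|\leq\rho_n$ and
$(s_nf)[z,w]=0$. By the first paragraph we may take $f=K$. Then
$Q(z,w)=(R_nK)[z,w]/K[z,w]$ takes the value $1$ in the closed bidisk of
radius $\rho_n$. On the torus $|z|=|w|=\rho_n$, however,
\eqref{eq:twopoint} and Theorem~\ref{thm:rem} give $|Q|<1$, except at
$z=w=-\rho_n$, where $Q=-1$. Thus $\Re Q<1$ on the torus, and hence on
the closed bidisk. This contradiction proves $r_n>\rho_n$.

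For the upper bound define the normalized function $f_\theta$ by
\[
 f_\theta'(\zeta)=\frac{1+e^{-\ii\theta}\zeta}{(1-\zeta)^3}
 =\sum_{k\geq1}b_k\zeta^{k-1},\qquad
 b_k=\binom{k+1}2+e^{-\ii\theta}\binom k2 .
\]
The values of $(1-\zeta)^2f_\theta'(\zeta)$ lie in a half-plane bounded
by a line through $0$. Hence $f_\theta$ is close-to-convex and belongs
to $\cS$. Since $b_k$ is quadratic in $k$,
\[
 (1-z)^3(R_nf_\theta)'(z)
 =z^n\bigl\{b_{n+1}+(b_{n+2}-3b_{n+1})z+b_nz^2\bigr\}.
\]
At $z=-re^{\ii\theta}$ the expression in braces is
\[
 \tbinom{n+1}2e^{-\ii\theta}+\tbinom{n+2}2+(n^2-1)r
 +\bigl(n(n+2)r+\tbinom n2r^2\bigr)e^{\ii\theta}
 +\tbinom{n+1}2r^2e^{2\ii\theta}.
\]
As $n$ is odd, it follows that
\[
 \frac{(R_nf_\theta)'(z)}{f_\theta'(z)}
 =M_n(r)\sum_{j=-1}^2p_j(r)e^{\ii((n+j)\theta-\pi)},
\]
where the $p_j$ are positive and continuous, with sum $1$.

For $\pi/(n+2)\leq\theta\leq\pi/(n-1)$, the four phases lie in
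$[-\pi/4,\pi/4]$. On this interval the imaginary part of the sum
increases strictly from a negative to a positive value. It therefore
has a unique zero $\theta(r)$, which depends continuously on $r$. The
phases fill an arc of length $3\theta$, so the value $v(r)$ of the sum
at $\theta(r)$ satisfies $\cos(3\pi/(2n-2))\leq v(r)\leq1$. By
continuity, $M_n(r)v(r)=1$ for some $r\geq\rho_n$. Then
$(s_nf_{\theta(r)})'$ has a zero of modulus $r$, and so $r_n\leq r$.

Since $r^{-n}M_n(r)$ increases,
$(r/\rho_n)^n\leq M_n(r)\leq\sec(3\pi/(2n-2))$. The function
$a^{-2}\log\sec a$ increases and is less than $0.52$ at $a=\pi/8$.
Therefore
\[
 r_n-\rho_n\leq\log\frac r{\rho_n}
 \leq\frac{0.52}n\Bigl(\frac{3\pi}{2n-2}\Bigr)^2<\frac{14}{n^3}.
\]

Finally let $n\geq2$ and $r=(1+2/n)^{-1/n}\rho_n$. Then
$(1+2/n)M_n(r)\leq1$. Lemma~\ref{lem:root},
Proposition~\ref{prop:large} and Lemma~\ref{lem:criterion} give
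$r_n\geq r>(1-2n^{-2})\rho_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
Put $r=1-3n^{-1}\log n$. For $5\leq n\leq7$ we have $r<1/4$, and
Szeg\H{o}'s theorem applies. For $n\geq8$, the bound $r^n\leq n^{-3}$
and \eqref{eq:M} give
\[
 \Bigl(1+\frac2n\Bigr)M_n(r)\leq\frac{4(n+1)(n+2)}{3n^2\log n}<1.
\]
In particular $r<\rho_n$. Lemma~\ref{lem:root},
Proposition~\ref{prop:large} and Lemma~\ref{lem:criterion} prove the
first assertion.

Since $M_n(r)\to0$ for each fixed $r<1$, we have $\rho_n\to1$. With
$t_n=n\log(1/\rho_n)$, the equation $M_n(\rho_n)=1$ gives
$t_ne^{t_n}\sim4n^3$. Hence
$t_n=3\log n-\log\log n+\log(4/3)+o(1)$. Now
$1-\rho_n=t_n/n+O(t_n^2/n^2)$, and $r_n=\rho_n+O(n^{-3})$ by
Theorem~\ref{thm:main}.
\end{proof}

\section{A counterexample to the multiplier conjecture}\label{sec:mult}

Let $\mathcal D$ be the class of $F\in\cS$ with $|F''|\leq\Re F'$ in
$\D$, and let $*$ denote the Hadamard product. The conjecture of
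\cite{GRR} asserts that
\begin{equation}\label{eq:GRR}
 \Re\frac{(F*g*h)(z)}z>0\qquad(F\in\mathcal D,\ g,h\in\cS,\ z\in\D).
\end{equation}
It was proved there for close-to-convex $g$ and $h$; see also
\cite{FR}. MacGregor \cite{Mac} showed that a univalent function need
not be an integral of $(1-\xi z)^{-2}$ against a complex measure on the
unit circle. We observe that \eqref{eq:GRR} would force a representation
of this kind. To keep the proof self-contained, we construct a slowly
twisting function of a type that goes back to Hayman \cite{Ha}.

\begin{theorem}\label{thm:mult}
There are $h\in\cS$ and a polynomial $F\in\mathcal D$ such that
\eqref{eq:GRR} fails with $g=K$.
\end{theorem}
\begin{proof}
Suppose that $h(z)=z+\sum_{k\geq2}a_kz^k$ satisfies \eqref{eq:GRR} with
$g=K$ for every polynomial $F\in\mathcal D$. Let $b(z)=\sum b_jz^j$ be
a polynomial with $|b|\leq1$ in $\D$. Define $F$ by $F(0)=0$ and
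$F'(z)=1+\frac12\int_0^zb$. Then $|F''|\leq1/2\leq\Re F'$, so
$F\in\mathcal D$, and
\[
 \frac{(F*K*h)(z)}z=1+\frac12\sum_{j\geq0}\frac{b_ja_{j+2}}{j+1}z^{j+1}.
\]
Let $z\to1$ and multiply $b$ by a suitable unimodular constant. This
gives $|\sum b_ja_{j+2}/(j+1)|\leq2$. By the Hahn--Banach and Riesz
theorems, there is a finite complex measure $\mu$ on $\partial\D$ with
$a_{j+2}=(j+1)\int\xi^j\dd\mu(\xi)$ for all $j\geq0$. Thus
$h(z)=z+z^2\int(1-\xi z)^{-2}\dd\mu(\xi)$, and dominated convergence
gives
\begin{equation}\label{eq:limit}
 \lim_{r\uparrow1}(1-r)^2h(r)=\mu(\{1\}).
\end{equation}

It remains to find $h\in\cS$ for which this limit does not exist. Put
\[
 \Psi(w)=w+\ii\log w+\frac2w,\qquad
 \Sigma=\{w:\Re w>X,\ |\Im w|<\pi\}.
\]
We claim that $e^\Psi$ is injective in $\Sigma$ when $X$ is large.
Suppose that $w_1\ne w_2$ and $\Psi(w_1)-\Psi(w_2)=2\pi\ii k$ with
$k\in\mathbb Z$. The mean $m$ of $\Psi'$ on the segment $[w_2,w_1]$ is
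$1+O(1/X)$, and $w_1-w_2=2\pi\ii k/m$. Since $|\Im(w_1-w_2)|<2\pi$, we
must have $|k|=1$. In particular the segment has bounded length. Let
$u+\ii v$ be its midpoint. As both endpoints lie in $\Sigma$,
\begin{equation}\label{eq:strip}
 |v|+\pi\Re(1/m)<\pi.
\end{equation}
On the other hand,
\[
 m=1+\frac\ii u+\frac{v-2}{u^2}+O(u^{-3}),\qquad
 \Re\frac1m=1+\frac{1-v}{u^2}+O(u^{-3}).
\]
Now \eqref{eq:strip} gives $v=O(u^{-2})$. It follows that $\Re(1/m)>1$
for large $X$, which contradicts \eqref{eq:strip} and proves the claim.

The function $w(z)=2\log(e^{X/2}+1/(1-z))$ maps $\D$ injectively into
$\Sigma$. Hence $H(z)=e^{\Psi(w(z))}$ is univalent. As $r\uparrow1$ we
have $w(r)\to+\infty$ and
\[
 (1-r)^2H(r)=(1+o(1))\,e^{\ii\log w(r)},
\]
which has no limit. Therefore $h=(H-H(0))/H'(0)\in\cS$ violates
\eqref{eq:limit}.
\end{proof}

\end{document}
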